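\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\V}{\mathbf{V}}

\begin{document}

\title{Notes on finite semimodular lattices. Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semimodular lattice, modular, distributive, asymptotic enumeration.}
\subjclass[2020]{Primary: 06C10; Secondary: 05A16, 06C05, 06D05}

\begin{abstract}
We prove that there are $2^{\Theta(n^{3/2})}$ semimodular lattices with $n$ elements, and that the number of distributive lattices with $n$ elements is asymptotic to $C\beta^n$. The second result holds in every nontrivial finitely generated variety of modular lattices. In an arbitrary variety of modular lattices, the order of growth is determined by the finite projective planes of the variety. For Arguesian lattices, the count is $n^{n/3+o(n)}$.
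\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Every planar semimodular lattice is a slim one with some \emph{eyes}, that is, doubly irreducible elements placed in its $4$-cells. This is the last step in the construction of G.~Gr\"atzer and E.~Knapp \cite{GK}. Their construction made counting possible: G.~Cz\'edli \cite{Cz} proved that the number of slim semimodular diagrams with $n$ elements is asymptotic to a constant times $2^n$.

Much less is known without planarity. There are $2^{\Theta(n^{3/2})}$ lattices with $n$ elements, by W.~Klotz and L.~Lucht \cite{KL} and D.~Kleitman and K.~Winston \cite{KW}. For semimodular lattices, the best lower bound has been $(0.3286\,n^{1/8})^n$, due to J.~Kohonen \cite{Ko2}. For modular lattices, there are exponential lower bounds \cite{JL,Ko2,He}, and \cite{Ko1} asks for an exponential upper bound. For distributive lattices, M.~Ern\'e, J.~Heitzig, and J.~Reinhold \cite{EHR} gave exponential bounds on both sides. The computations of J.~Heitzig \cite{He} suggest an asymptotic formula $C\beta^n$ with $\beta\approx 1.84337$. He notes that it would follow if the vertically indecomposable distributive lattices had a smaller growth rate, and he leaves this open.

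These notes take up the three classes together. We show that eyes, placed over a projective plane, give $2^{\Theta(n^{3/2})}$ semimodular lattices (Theorem~\ref{T:semi}). We prove the asymptotic formula for distributive lattices, and for every nontrivial finitely generated modular variety (Theorem~\ref{T:asym}). We then determine the order of growth of every modular variety in terms of its planes (Theorem~\ref{T:growth}); in particular, an exponential upper bound holds exactly when there are finitely many finite planes in the variety. Finally, we find the exact exponent for Arguesian lattices (Theorem~\ref{T:arg}).

\subsection*{Acknowledgment}
Several ideas are borrowed. Projective planes were used to count lattices in \cite{KL}, and replacing the edges of a graph by arbitrary matchings is a device from \cite{MS}. Lattices are built level by level in \cite{Ko1,He}, and distributive lattices are coded through their join-irreducible elements in \cite{EHR}. Lemma~\ref{L:long} is modelled on H.~Kesten's pattern theorem \cite{Ke}. The sampling in Lemma~\ref{L:space} is in the spirit of \cite{BST}. Describing subdirect products by join-homomorphisms, as in Section~\ref{S:towers}, goes back to R.~Wille \cite{Wi}.

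\subsection*{Notation}
Standard facts on modular lattices, projective geometries, and varieties can be found in \cite{LTF}. Lattices are finite and are counted up to isomorphism. Logarithms are to base $2$. For a variety $\V$, let $f_\V(n)$ be the number of its members with $n$ elements.

The \emph{vertical sum} of two lattices identifies the unit of the first with the zero of the second. It is a sublattice of their product. So if $\V$ is nontrivial, then $f_\V$ is nondecreasing and $f_\V(i+j-1)\ge f_\V(i)f_\V(j)$.

\section{Eyes}\label{S:eyes}

Take a projective plane of order $q$, with $d=q^2+q+1$ points. Regard it as a lattice with zero $0$ and unit $t$. For every point $x$ and every line $l$ through $x$, choose a one-to-one map
\[
 \sigma_{x,l}\colon\{1,\dots,12\}\to\{1,\dots,16\}.
\]
We add the following elements:
\begin{enumerate}
\item[(i)] for each point $x$, twelve eyes $e_{x,i}$ covering $x$, and an element $u_x$ covering these eyes;
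\item[(ii)] for each line $l$, sixteen elements $z_{l,j}$ covering $l$, where $z_{l,j}$ also covers $e_{x,i}$ whenever $x$ is on $l$ and $\sigma_{x,l}(i)=j$;
\item[(iii)] a unit $1$ covering $t$, all $u_x$, and all $z_{l,j}$.
\end{enumerate}
The ordered set $L_\sigma$ so obtained has $31d+3$ elements. We may enlarge it to any greater size by giving one line $l$ further elements $z_{l,j}$, $j>16$.

\begin{lemma}\label{L:eyes}
$L_\sigma$ is a semimodular lattice of length $4$.
\end{lemma}

\begin{proof}
A finite bounded ordered set is a lattice if any two elements with a common lower cover have a join \cite[Lemma 2.1]{BEZ}. It is semimodular if, in addition, this join always covers both elements.

The common upper bounds of two points are their line $l$, the elements $t$ and $z_{l,j}$, and $1$. So their join is $l$.

Next take two covers of a point $x$. They have exactly one common upper bound other than $1$. It is $t$ for two lines. It is $z_{l,\sigma_{x,l}(i)}$ for a line $l$ and the eye $e_{x,i}$. It is $u_x$ for two eyes, because the maps $\sigma_{x,l}$ are one-to-one.

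Finally, two elements of height $3$ have join $1$.
\end{proof}

\begin{theorem}\label{T:semi}
For all large $n$, the number $s(n)$ of semimodular lattices with $n$ elements satisfies
\[
 2^{0.22\,n^{3/2}}\le s(n)\le 2^{2.62\,n^{3/2}}.
\]
The lower bound already holds for lattices of length $4$.
\end{theorem}

\begin{proof}
The upper bound holds for the number of all lattices \cite{KW}.

Let $q$ be the largest prime with $31d+3\le n$; then $d=(1-o(1))n/31$. There are $d(q+1)\ge d^{3/2}$ incident pairs $(x,l)$. Each offers $16!/4!>2^{39.6}$ choices of $\sigma_{x,l}$. Distinct choices give distinct orders on one $n$-element set, and at most $n!$ of these orders are isomorphic to a given one. Since $39.6/31^{3/2}>0.229$ and $\log n!=o(n^{3/2})$, the lower bound follows.
\end{proof}

\section{New lines}\label{S:lines}

From now on, $L$ is a modular lattice with $n$ elements. Let $h(x)$ be the height of $x$. The \emph{level} $L_k$ consists of the elements of height $k$, and $L_{\le k}$ is the ordered set of elements of height at most $k$.

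Let $x^*$ be the join of the covers of $x$ and let $x_*$ be the meet of its lower covers, with $1^*=1$ and $0_*=0$. Put $r(x)=h(x)-h(x_*)$. The intervals $[x,x^*]$ and $[x_*,x]$ are complemented. If $[x,y]$ is complemented, then $y\le x^*$ and $y_*\le x$. If $x\prec y$, then $[y_*,x]$ is complemented, so
\begin{equation}\label{E:r}
 x\prec y\quad\text{implies}\quad x_*\le y_*\ \text{ and }\ r(y)\le r(x)+1.
\end{equation}

The interval $[x,x^*]$ is the subspace lattice of a projective geometry $G_x$. Its \emph{points} are the covers of $x$, and its \emph{lines} are the elements of the interval of height $h(x)+2$. A line is \emph{thick} if it has at least three points, and \emph{thin} otherwise. The points fall into \emph{components}, two points being in the same component iff their line is thick. The lattice $[x,x^*]$ is the product of the subspace lattices of the components, and these are simple.

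A component is a point, a thick line, or a geometry of rank $\rho\ge3$ and some order $q\ge2$. If $\rho\ge4$, it is $\mathrm{PG}(\rho-1,q)$. A component of rank $3$ of some $G_x$ is called a \emph{plane of $L$}; its \emph{bottom} is $x$ and its \emph{top} is the join of its points. We write $d(A)$ for the number of points of a component $A$.

\begin{definition}
A line $z$ of $G_x$ is \emph{new} if $z_*=x$, and \emph{old} otherwise, that is, if $r(z)\ge3$. A pair of points on a new line is \emph{open}. The number of new lines of $G_x$ is $\nu_x$, and the number of new lines in a component $A$ is $\nu(A)$.
\end{definition}

An element is a new line of at most one $G_x$, so $\sum_x\nu_x\le n$. The lower covers of a new line are exactly its points.

\begin{lemma}\label{L:above}
If $z$ is a new line of $G_x$ and $z\le u\le x^*$, then $u_*=x$.
\end{lemma}

\begin{proof}
We have $x=z_*\le u_*$ by \eqref{E:r}, and $u_*\le x$ since $[x,u]$ is complemented.
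\end{proof}

\begin{lemma}\label{L:old}
The ordered set $L_{\le k}$ determines the elements $z\in L_{k+1}$ with $r(z)\ge3$, together with their lower covers.
\end{lemma}

\begin{proof}
If $h(w)\le k-2$, then the points and lines of $G_w$ lie in $L_{\le k}$, so all subspaces of $G_w$ are known as sets of points. Let $S$ be a subspace of rank $k+1-h(w)$. The join of a hyperplane of $S$ is the unique element of $L_k$ above all points of the hyperplane. Let $C(w,S)$ be the set of these joins.

The element $z=\bigvee S$ has $r(z)\ge3$, and $C(w,S)$ consists of lower covers of $z$. Conversely, if $z\in L_{k+1}$ and $r(z)\ge 3$, then its full set of lower covers has this form, with $w=z_*$. Two elements share at most one lower cover. So the sets of lower covers that we seek are the maximal sets among the $C(w,S)$.
\end{proof}

We shall count lattices by describing them to a \emph{reader} with strings of bits. Suppose that the reader has rebuilt $L_{\le k}$, with its elements listed in some order. By Lemma~\ref{L:old}, the reader knows the points and the old lines of $G_x$ for each $x\in L_{k-1}$, and hence the open pairs. We supply, in this order,
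\begin{enumerate}
\item[(a)] the new lines of these geometries, as sets of points;
\item[(b)] for each $p\in L_k$, the number $\iota(p)$ of its join-irreducible covers, written as $\iota(p)$ ones followed by a zero.
\end{enumerate}
The reader then knows $L_{\le k+1}$. Part (b) takes at most $2n$ bits over all levels. It remains to describe the new lines economically.

\section{Cutting}\label{S:cutting}

\begin{theorem}\label{T:asym}
Let $\V$ be a nontrivial finitely generated variety of modular lattices, for instance, the variety of distributive lattices. There are constants $C>0$, $\beta>1$, and $\theta<1$ such that
\[
 f_\V(n)=C\beta^n\bigl(1+O(\theta^n)\bigr).
\]
\end{theorem}

In this section, we keep $\V$ fixed and write $f$ for $f_\V$. By J\'onsson's Lemma, there is a bound $K\ge2$ on the size of the subdirectly irreducible members of $\V$. In particular, a component in a member of $\V$ has at most $K$ points.

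\begin{lemma}\label{L:special}
Let $L\in\V$ have length $\ell$. Then $|L|\le K^\ell$, and at most $K\ell$ elements of $L$ are join-irreducible or thick new lines.
\end{lemma}

\begin{proof}
For each prime interval of a fixed maximal chain, choose a homomorphism onto a subdirectly irreducible lattice that does not collapse it. Every prime interval of $L$ is projective to one in the chain, so it survives under one of these $\ell$ homomorphisms. Hence $|L|\le K^\ell$.

Let $z$ be join-irreducible or a thick new line. The prime intervals $[p,z]$ are all projective to each other, so one of our homomorphisms collapses none of them. Then $z$ is the least element of its class. The $\ell$ kernels have at most $K\ell$ classes in total.
\end{proof}

\begin{lemma}\label{L:short}
For $0<\varepsilon\le1$, at most $2^{\eta(\varepsilon)n}$ members of $\V$ have $n$ elements and length at most $\varepsilon n$, where $\eta(\varepsilon)$ is finite and tends to $0$ with $\varepsilon$.
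\end{lemma}

\begin{proof}
We give the reader two strings. The first contains the data (b) and, for every open pair, one bit, which is $1$ iff the line of the pair is thick. This reveals the components and the thin new lines. There are at most $K^2n$ open pairs, so we can pad the string with zeros to length $2K^2n$. By Lemma~\ref{L:special}, it has at most $K^3\varepsilon n$ ones.

The second string lists the lines of each component that contains a new line. There are at most $K\varepsilon n$ such components, and each takes $2^K$ bits. So the number of lattices is at most
\[
 2^{2^KK\varepsilon n}\sum_{j\le K^3\varepsilon n}\binom{2K^2n}{j},
\]
which is a bound of the required form.
\end{proof}

By Fekete's Lemma, $\beta=\lim f(n)^{1/n}$ exists and $f(n)\le\beta^{n-1}$. By Lemma~\ref{L:short} with $\varepsilon=1$, it is finite. Since $f(4)\ge2$, we have $\beta>1$.

\begin{lemma}\label{L:narrow}
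If $0<|L_k|\le W$, then $h(\bigvee L_k)<k+W$ and $h(\bigwedge L_k)>k-W$.
\end{lemma}

\begin{proof}
Let $c$ be the join of a nonempty subset of $L_k$, and let $y\in L_k$ with $y\nleq c$. Choose $c'$ with $c\prec c'\le c\vee y$. By modularity, $c'\wedge y\nleq c$. There is a $y'\in L_k$ with $c'\wedge y\le y'\le c'$, and then $c\vee y'=c'$. So we can climb from an element of $L_k$ to $\bigvee L_k$ by covers, using a further element of $L_k$ at each step. The second claim is dual.
\end{proof}

A lattice with at least two elements is \emph{vertically indecomposable} if it is not the vertical sum of two smaller ones. For a modular lattice, this means that $\{0\}$ and $\{1\}$ are its only one-element levels.

\begin{lemma}\label{L:long}
Let $0<\varepsilon\le1$. There is a $\beta'<\beta$ such that, for large $n$, at most $(\beta')^n$ vertically indecomposable members of $\V$ have $n$ elements and length greater than $\varepsilon n$.
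\end{lemma}

\begin{proof}
Let $L$ be such a lattice, of length $\ell$, and put $W=\lceil 2/\varepsilon\rceil$. At most $\varepsilon n/2$ levels have more than $W$ elements. So for large $n$, at least $\varepsilon n/3$ indices $k$ with $0<k<\ell$ satisfy $|L_k|\le W$.

Choose a set $S=\{k_1<\dots<k_m\}$ of such indices, and put $k_0=0$, $k_{m+1}=\ell$. Let $a_i=\bigwedge L_{k_i}$ and $b_i=\bigvee L_{k_i}$. Let $L^S\in\V$ be the vertical sum of the intervals
\[
 [a_0,b_1],\ [a_1,b_2],\ \dots,\ [a_m,b_{m+1}].
\]
The interval $[a_{i-1},b_i]$ contains the levels $L_{k_{i-1}},\dots,L_{k_i}$ in full. Its elements of height at least $k_i$ lie in $[a_i,b_i]$, and those of height at most $k_{i-1}$ lie in $[a_{i-1},b_{i-1}]$. By Lemma~\ref{L:narrow}, it has fewer than $W$ extra levels at each end. By Lemma~\ref{L:special},
\[
 |L^S|\le n+2mK^{2W}.
\]

We count the pairs $(L,S)$ with $|S|=m$ that give the same $L^S$. As $L$ is vertically indecomposable, the one-element levels of $L^S$ other than $\{0\}$ and $\{1\}$ are among the at most $2Wm$ extra levels. So there are at most $2^{2Wm}$ choices for the places where the summands meet. There are at most $W^{2m}$ choices for the numbers of extra levels next to these places. After the extra levels are deleted, there are at most $(W!)^m$ ways to identify the two copies of each $L_{k_i}$. These data determine the covering relation of $L$ and the set $S$.

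Let $N$ be the number of lattices in the lemma. We have shown that, with a constant $c$ depending only on $K$ and $W$,
\[
 N\Bigl(\frac{\varepsilon n}{3m}\Bigr)^m\le c^m\sum_{j\le n+cm}f(j)\le c^m(n+cm)\beta^{n+cm}
 \qquad(1\le m\le\varepsilon n/3).
\]
Fix $\delta>0$ with $\varepsilon/(3\delta)\ge2c\beta^c$ and take $m=\lfloor\delta n\rfloor$. Then $N\le(n+cm)2^{-m}\beta^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:asym}]
Let $g(n)$ be the number of vertically indecomposable members of $\V$ with $n$ elements. Choose $\varepsilon$ with $2^{\eta(\varepsilon)}<\beta$. By Lemmas~\ref{L:short} and~\ref{L:long}, the series $G(x)=\sum_{n\ge2}g(n)x^{n-1}$ has radius of convergence greater than $1/\beta$.

The last step is standard; compare \cite{He}. Vertical decompositions are unique, so
\[
 \sum_{n\ge1}f(n)x^{n-1}=\frac1{1-G(x)}.
\]
The left side has radius of convergence $1/\beta$, which forces $G(1/\beta)=1$. The coefficients of $G$ are nonnegative and $g(2)=1$. Hence $1/\beta$ is the only zero of $1-G$ with $|x|\le1/\beta$, and it is simple. Subtracting the pole leaves a function analytic in a larger disc, and the theorem follows.
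\end{proof}

\section{Hard components}\label{S:hard}

We return to an arbitrary modular lattice $L$. Implied constants are now absolute.

\begin{definition}
A component is \emph{hard} if it has a nonempty set $N$ of new lines such that no point is on exactly one line of $N$.
\end{definition}

A hard component has rank at least $3$. If its order is $q$, then $|N|\ge q+2$, because every point of a line of $N$ is on another line of $N$. Our next lemma limits the sharing of points between planes.

\begin{lemma}\label{L:pencils}
Let $p$ be a point of the distinct planes $A_1,\dots,A_m$ of $L$, with bottoms $x_1,\dots,x_m$. Suppose that $p$ is on $a_i\ge2$ new lines of $A_i$. If $m\ge2$, or if $m=1$ and $p$ has a cover $v\nleq x_1^*$, then
\[
 \nu_p\ge\sum_i(a_i-1).
\]
\end{lemma}

\begin{proof}
The $x_i$ are distinct, since the components of one geometry are disjoint. Let $Z_i$ be the set of new lines of $A_i$ through $p$. The $Z_i$ are disjoint sets of points of $G_p$. The top $t_i$ of $A_i$ is a line of $G_p$ containing $Z_i$, and it is old by Lemma~\ref{L:above}.

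Let $z\in Z_i$, and let $u$ be an old line of $G_p$ through $z$. By \eqref{E:r}, $r(u)=3$ and $u_*=z_*=x_i$; in particular, $u\le x_i^*$. Therefore a line joining points of two different sets $Z_i$ is new. If $m=1$, so is a line joining $v$ to a point of $Z_1$.

Let $X$ be the union of the $Z_i$, together with $v$ if $m=1$. Then $X$ is not collinear, because the old line $t_1$ contains $Z_1$ and no other point of $X$. By the theorem of de Bruijn and Erd\H{o}s \cite{BE}, $X$ spans at least $|X|$ lines. All of them except $t_1,\dots,t_m$ are new.
\end{proof}

\begin{lemma}\label{L:sums}
\begin{enumerate}
\item[(i)] The sum of $d(A)$ over the hard planes of $L$ is at most $4n$.
\item[(ii)] For a component $A$ of rank at least $4$, let $D(A)$ be the number of lines of $A$ through a point. The sum of $D(A)$ over such hard components is at most $2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
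(i) Any $q+2$ lines cover at least $(q+1)+q+\dots+1>d(A)/2$ points. So more than half of the points of a hard plane are on two or more of its new lines. By Lemma~\ref{L:pencils}, an element $p$ is such a point for at most $1+\nu_p$ planes, and $\sum_p(1+\nu_p)\le2n$.

(ii) Let $A$ be a hard component of $G_x$, of rank at least $4$. Each of its lines is in $e\ge q+1$ subspaces of $A$ of rank $3$, and $D(A)=qe+1$. Two lines are in at most one such subspace. So at least
\[
 (q+2)e-\binom{q+2}{2}\ge\frac{(q+2)e}{2}\ge\frac{D(A)}2
\]
of these subspaces contain a new line. By Lemma~\ref{L:above}, each of them is an element $u$ with $u_*=x$. Hence it determines $x$ and $A$.
\end{proof}

\section{Describing the new lines}\label{S:code}

Fix $x$. We first describe the components of $G_x$, which also gives its thin new lines. Then we treat the components one at a time.

\begin{lemma}\label{L:components}
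The partition of $G_x$ into components can be described with $2\nu_x$ bits.
\end{lemma}

\begin{proof}
Let $R$ be the union of the components not yet described, and consider the graph of open pairs on $R$. The reader picks the first point $p$ of least degree $\delta$. Let $A$ be its component. A point joined to $p$ by an old line is in $A$ iff that line is thick, so only the $\delta$ neighbours of $p$ are in doubt.

If $\delta=0$, we send nothing. Otherwise, we send one bit to say whether all neighbours are in $A$. If they are not, we send $\delta$ more bits to say which are.

Let $s$ be the number of new lines joining $A$ to $R-A$. It suffices to show that we have used at most $2(s+\nu(A))$ bits, since no new line is counted at two stages. If $\delta>0$, then $s+\nu(A)\ge1$. Suppose that $p$ has a neighbour outside $A$; we show that $\delta\le s+\nu(A)$.

If $\nu(A)=0$, then $\delta\le s$. If $A$ is a new line with $k$ points, then $\delta\ge k$, and every point of $A$ has at least $\delta-k+1$ neighbours outside $A$. So $s\ge k(\delta-k+1)\ge\delta$. If $A$ has rank at least $3$ and order $q$, then summing the degrees over $A$ gives
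\[
 \delta\, d(A)\le s+q(q+1)\nu(A),
\]
and $d(A)>q(q+1)$.
\end{proof}

For each component containing an open pair, we send one bit to say whether it is hard.

\begin{lemma}\label{L:peel}
The new lines of a component that is not hard are determined by its open pairs.
\end{lemma}

\begin{proof}
All lines of the component have the same size, and some point is on exactly one new line. So in the graph of open pairs, any point of least positive degree forms a new line together with its neighbours. Delete the pairs of this line and repeat. The argument applies at every stage, since the component is not hard.
\end{proof}

For a hard component $A$, we send its order $q$ in unary; this takes $O(\nu(A))$ bits. We then describe an isomorphism $\varphi$ from $A$ onto a model known to the reader.

\begin{lemma}\label{L:space}
A hard component $A$ of rank at least $4$ can be described with $O(D(A)+\nu(A))$ bits.
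\end{lemma}

\begin{proof}
Write $d=d(A)$ and $D=D(A)$. Then $d=qD+1\le D^2$ and $q^2<D$. The model is $\mathrm{PG}(\rho-1,q)$, where $\rho$ is determined by $d$ and $q$.

Call a point \emph{heavy} if more than half of the lines of $A$ through it are new. There are at most $2(q+1)\nu(A)/D$ heavy points.

Form a set $X$ by including each point independently with probability $\tau=D^{-1/4}/q$. Its expected size is at most $2D^{3/4}$. Let $p$ be a point that is not heavy. A line through $p$ contains two points of $X-\{p\}$ with probability at least
\[
 \binom q2\tau^2(1-\tau)^{q-2}\ge\frac1{16\sqrt D},
\]
and these events are independent for distinct lines through $p$. At least $D/2$ of the lines are old. So the probability that fewer than two old lines through $p$ have this property is $O(e^{-c\sqrt D})$, for an absolute $c>0$. The expected number of such points $p$ is $O(1)$.

Add these points and the heavy points to $X$. For some outcome, we get a set $X'$ of size $O(D^{3/4}+q\nu(A)/D)$ such that every point outside $X'$ is on two old lines, each containing two points of $X'$. Therefore $\varphi$ is determined by its restriction to $X'$. Listing $X'$ and its image takes $O(|X'|\log D)=O(D+\nu(A))$ bits.
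\end{proof}

Now let $L$ belong to a variety $\V$. Let $P(q)=P_\V(q)$ be the number of isomorphism types of projective planes of order $q$ whose subspace lattices are in $\V$. The planes of $L$ are among these.

\begin{definition}
A hard plane $A$ of order $q$ is a \emph{main} plane if it has at most $q^{3/2}$ old lines. A point of $A$ is \emph{loose} if it is join-reducible and is on no old line of $A$. The number of loose points is $i(A)$.
\end{definition}

\begin{lemma}\label{L:plane}
A hard plane $A$ of order $q$ can be described with $O(d(A))+\log P(q)$ bits, and $(d(A)+i(A))\log q$ further bits if it is a main plane.
\end{lemma}

\begin{proof}
Write $d=d(A)$. We send the isomorphism type, which fixes the model. Let $B$ consist of all old lines if $A$ is a main plane, and of the first $\lceil q^{3/2}\rceil$ old lines otherwise. We send the images of the lines in $B$, using $O(q^{3/2}\log q)=O(d)$ bits.

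The image of a point on two lines of $B$ is now known. For a point on exactly one, it takes at most $\log q+2$ bits. For a join-reducible point on none, it takes at most $2\log q+2$ bits.

The join-irreducible points cost nothing. They have no lower cover but the bottom of $A$, and by \eqref{E:r} they are on no old line. So every permutation of them is an automorphism of the part of $L$ rebuilt so far, and it preserves all that the reader has been told. The reader may match them with the unused points of the model in any order.

This proves the bound for a main plane. Otherwise, let $\xi$ be the number of lines of $B$ through a random point. Its mean $\mu=|B|(q+1)/d$ has order of magnitude $\sqrt q$. The mean of $\xi(\xi-1)$ is $|B|(|B|-1)/d\le\mu^2$, so the variance of $\xi$ is at most $\mu$. By Chebyshev's inequality, $O(q^{3/2})$ points have $\xi\le1$. Their images take $O(d)$ bits.
\end{proof}

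Lemmas~\ref{L:sums}--\ref{L:plane} together give a description of $L$ of length at most
\begin{equation}\label{E:code}
 O(n)+\sum_{A\text{ a hard plane}}\log P(q_A)+\sum_{A\text{ a main plane}}\bigl(d(A)+i(A)\bigr)\log q_A,
\end{equation}
where $q_A$ is the order of $A$.

\section{More on main planes}\label{S:main}

We now estimate the last sum in \eqref{E:code} sharply, by assigning nearly disjoint sets of elements to the main planes.

\begin{lemma}\label{L:main}
The last sum in \eqref{E:code} is at most $\frac13n\log n+O(n\log\log n)$.
\end{lemma}

\begin{proof}
Put $\lambda=\log n$. By Lemma~\ref{L:sums}(i), the main planes of order less than $\lambda^2$ contribute $O(n\log\lambda)$. For the rest of the proof, $A$ and $A'$ range over the main planes of order at least $\lambda^2$. They have bottoms $x$, $x'$ and tops $t$, $t'$.

Let $N(A)$ be the set of new lines of $A$. Then $|N(A)|\ge d(A)-d(A)/\lambda$. We define a second set $Y(A)$ in one of two ways.

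\emph{First kind: $G_x\ne A$.} Fix a point $s_A$ of $G_x$ outside $A$, and let $Y(A)=\{z\vee s_A\mid z\in N(A)\}$. Then $|Y(A)|\ge i(A)-d(A)/\lambda$.

\emph{Second kind: $G_x=A$.} Call a loose point $p$ \emph{closed} if all its covers are lines of $A$. For each closed point $p$, choose a lower cover $y_p\ne x$, and let $Y(A)$ be the set of these $y_p$.

The only cover of $y_p$ is $p$. Indeed, let $p'$ be another. Then $p\vee p'$ covers $p$, so it is a line of $A$, and it is new since $p$ is loose. Hence $p'$ is a point of $A$, and $y_p=p\wedge p'=x$, a contradiction. Thus $y_p$ determines $p$. In turn, $p$ determines $A$, because $p^*=t$ and $t_*=x$.

Suppose that $p$ is loose but not closed in $m\ge1$ planes of the second kind. Then Lemma~\ref{L:pencils} applies and gives $\nu_p\ge m\lambda^2$. So there are at most $n/\lambda^2$ such pairs $(p,A)$. Over both kinds, we obtain
\[
 \sum_A\bigl(|N(A)|+|Y(A)|\bigr)\ge\sum_A\bigl(d(A)+i(A)\bigr)-O(n/\lambda).
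\]

These sets are nearly disjoint. An element $u$ of $N(A)$, or of $Y(A)$ of the first kind, has $u_*=x$ by Lemma~\ref{L:above}. Moreover, $A$ is the only component that meets $u$ in a line. So these sets are pairwise disjoint. We saw that the sets of the second kind are pairwise disjoint. If $y_p$ lies in $N(A')$, or in $Y(A')$ of the first kind, then its only cover $p$ is $t'$ or $t'\vee s_{A'}$. This happens at most twice for each $A'$, and so $O(n/\lambda)$ times in all.

Call $A$ \emph{large} if its order $q$ is at least $\lambda n^{1/3}$. By Lemma~\ref{L:sums}(i), the number $M$ of large planes is at most $4n^{1/3}/\lambda^2$. Hence $M(q+1)=O(d(A)/\lambda)$ for every large $A$. We claim that all but $O(d(A)/\lambda)$ points of a large plane $A$ lie in no other large plane and in no set $N(A')$ or $Y(A')$.

Two planes share at most one point, since two points determine the bottom. This excludes at most $M$ points of $A$. A point has several covers, so it is not in a set of the second kind. It remains to consider a point $p=z'\vee s'$ of $A$, where $z'\in N(A')$ and $s'$ is $x'$ or $s_{A'}$. As $p_*=x'$, the lower cover $x$ of $p$ lies in $[x',p]$. There are two cases.

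Case 1. $x=p'\vee s'$ for a point $p'$ of $z'$. Then $[x,t'\vee s']\cong[p',t']$. So $t'\vee s'$ is a thick line of $G_x$ through $p$, that is, a line of $A$. Hence $A'$ has the same order as $A$, and it is large. There are at most $2M$ such lines, containing at most $2M(q+1)$ points.

Case 2. $x=z'$ and $s'=s_{A'}$. Then $x$ determines $A'$, and so it determines $p$.

This proves the claim. Counting the elements of $L$, we get
\[
 \sum_{A\text{ not large}}\bigl(d(A)+i(A)\bigr)+\sum_{A\text{ large}}\bigl(2d(A)+i(A)\bigr)\le n+O(n/\lambda).
\]
If $A$ is not large, then $\log q_A\le\lambda/3+\log\lambda$. If $A$ is large, then $q_A^2\le n$ and $i(A)\le d(A)$, so
\[
 \bigl(d(A)+i(A)\bigr)\log q_A\le\frac\lambda2\bigl(d(A)+i(A)\bigr)\le\frac\lambda3\bigl(2d(A)+i(A)\bigr).
\]
The lemma follows by summing.
\end{proof}

\section{Towers}\label{S:towers}

The next construction shows that \eqref{E:code} is not wasteful.

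\begin{lemma}\label{L:tower}
Let $\V$ contain the subspace lattice $\Pi$ of a plane of order $q$ with $d$ points. If $k\ge2$ and $n\ge k(3d+1)$, then
\[
 f_\V(n)\ge(d!)^{k-1}d^{-k(q+3)}.
\]
\end{lemma}

\begin{proof}
Let $\pi_1,\dots,\pi_{k-1}$ be bijections from the points of $\Pi$ onto its lines. Extend each $\pi_j$ to $\Pi$ by sending $0$ to $0$, and all lines and $1$ to $1$. The extension is a join-homomorphism. So the \emph{tower}
\[
 T=\{(a_1,\dots,a_k)\in\Pi^k\mid\pi_j(a_{j+1})\le a_j\text{ for all }j<k\}
\]
is a sublattice of $\Pi^k$, and $T\in\V$.

The elements $(1,\dots,1,a,0,\dots,0)$ of $T$ form the vertical sum of $k$ copies of $\Pi$. The other elements are the $(k-1)d$ \emph{links}
\[
 (1,\dots,1,\pi_j(p),p,0,\dots,0),
\]
with a point $p$ in position $j+1$. Hence $|T|\le k(3d+1)$.

The links are the only doubly irreducible elements of $T$. So an isomorphism between two towers restricts to $k$ automorphisms of $\Pi$, and these determine either sequence of bijections from the other. An automorphism of a plane is determined by its values on the points of a line and on two further points. Hence $\Pi$ has at most $d^{q+3}$ automorphisms.
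\end{proof}

\section{The Growth Theorem}\label{S:growth}

For a variety $\V$ of modular lattices, define
\[
 w_\V(x)=1+\max\Bigl\{\log q+\frac{\log P_\V(q)}{q^2}\Bigm| q^2\le x,\ P_\V(q)>0\Bigr\},
\]
where the maximum of the empty set is $0$.

\begin{theorem}[Growth Theorem]\label{T:growth}
There are absolute constants $c,C>0$ such that, for every nontrivial variety $\V$ of modular lattices and every $n\ge4$,
\[
 c\,n\,w_\V(n/20)\le\log f_\V(n)\le C\,n\,w_\V(n).
\]
In particular, $f_\V$ has an exponential upper bound iff $\V$ contains only finitely many finite projective planes.
\end{theorem}

\begin{proof}
A plane of $L$ has $q_A^2\le d(A)\le n$. So the upper bound follows from \eqref{E:code} and Lemma~\ref{L:sums}(i).

Since $f_\V(4)\ge2$, vertical sums give $\log f_\V(n)\ge\lfloor(n-1)/3\rfloor$. Now let $q^2\le n/20$ and $P_\V(q)>0$. Put $d=q^2+q+1$ and $k=\lfloor n/(3d+1)\rfloor$. Then $k\ge3$ and $kd\ge n/5$. Vertical sums of $k$ planes give
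\[
 \log f_\V(n)\ge k\log P_\V(q)\ge\frac{n\log P_\V(q)}{10q^2}.
\]
Lemma~\ref{L:tower} shows that $\log f_\V(n)$ is at least a constant times $n\log q$, once $q$ exceeds an absolute constant. These three estimates give the lower bound.
\end{proof}

\section{An example}\label{S:example}

The variety generated by the Fano plane is finitely generated, so Theorem~\ref{T:asym} gives an asymptotic formula for it.

The variety generated by all planar modular lattices satisfies the $2$-distributive identity, so it contains no projective plane. Its growth is exponential by Theorem~\ref{T:growth}.

The variety generated by all finite subspace lattices over the two-element field contains $\mathrm{PG}(2,2^e)$ for every $e$, and all its planes are Desarguesian. Here Theorem~\ref{T:growth} gives $\log f_\V(n)=\Theta(n\log n)$.

\section{Conclusion}\label{S:conclusion}

Combining Sections~\ref{S:main} and~\ref{S:towers}, we obtain an exact exponent.

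\begin{theorem}\label{T:arg}
The number $a(n)$ of Arguesian lattices with $n$ elements satisfies
\[
 \log a(n)=\tfrac13n\log n+O(n\log\log n).
\]
\end{theorem}

\begin{proof}
The planes in the variety of Arguesian lattices are the Desarguesian ones, so $P(q)\le1$. The upper bound follows from \eqref{E:code} and Lemma~\ref{L:main}.

For the lower bound, put $k=\lfloor\log n\rfloor$, and let $q$ be the largest prime such that $d=q^2+q+1$ satisfies $k(3d+1)\le n$. By the Prime Number Theorem with its classical error term, $d=(1-O(1/\log n))\,n/(3k)$. Lemma~\ref{L:tower} gives
\[
 \log a(n)\ge(k-1)\bigl(d\log d-O(d)\bigr)-O(kq\log q)=\tfrac13n\log n-O(n\log\log n).\qedhere
\]
\end{proof}

Two questions remain open. First, we have not determined the constant in the exponent of Theorem~\ref{T:semi}.

Second, for the number $m(n)$ of all modular lattices, our estimates depend on the number $P(q)$ of all planes of order $q$. If $\log P(q)=o(q^2\log q)$, then \eqref{E:code}, Lemma~\ref{L:sums}(i), and Lemma~\ref{L:main} give $m(n)=n^{n/3+o(n)}$. We cannot prove this hypothesis. The known bound is $\log P(q)=O(q^2\log^2q)$, derived in \cite{BDS} from \cite{BST}, and with it Theorem~\ref{T:growth} yields $\log m(n)=O(n\log^2n)$.

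\end{document}
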